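\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bl}{\bm{\ell}}
\newcommand{\bn}{\bm{n}}
\newcommand{\bs}{\bm{s}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\begin{center}
\LARGE{\bf Asymptotic symmetry algebra of generalized minimal massive gravity beyond the locally flat solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf Abstract}
\end{center}
\noindent
The enhanced $BMS_3$ algebra of generalized minimal massive gravity (GMMG) was derived by assuming that the auxiliary fields are proportional to the dreibein, which excludes the massive gravitons. We remove this assumption in all Chern-Simons-like theories of gravity. We prove that, if no graviton mass vanishes, every solution which tends to a flat vacuum at a conformal null infinity is flat there to all orders in $1/r$. Its charges are those of a Poincar\'e Chern-Simons theory. They form an $\mathfrak{iso}(2,1)$ current algebra with six towers and two levels, of which the enhanced $BMS_3$ algebra is a reduction. The condition on the masses is also necessary, since whenever it fails we construct exact solutions with power-law hair. We determine all flat vacua of GMMG for which it fails. At simple vacua with $c_M=0$ the hairy solutions include asymptotically flat black holes, and their charges form a different algebra, built from a Witt algebra, a $U(1)$ current algebra and a Heisenberg algebra. The black hole entropy is proportional to the zero mode of the current.

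\section{Introduction}\label{s1}

The symmetries of a three-dimensional asymptotically flat spacetime at null infinity form the $BMS_3$ algebra \cite{ABS}, which has central charge $c_M=3/G$ in Einstein gravity \cite{BC}. Weaker boundary conditions lead to larger algebras. Detournay and Riegler extended $BMS_3$ by two $U(1)$ current algebras \cite{DR}. Grumiller, Merbis and Riegler obtained an $\mathfrak{iso}(2,1)$ current algebra with six towers of charges \cite{GMR}. Later work has realized Weyl rescalings and Carroll boosts as charged symmetries \cite{GGZ,DM}. In Einstein gravity these constructions can be carried out exactly, because every solution is locally flat and the radial expansion terminates (see also \cite{HHNO}).

This is no longer true in topologically massive gravity (TMG) \cite{TMG}, new massive gravity (NMG) \cite{NMG}, minimal massive gravity (MMG) \cite{MMG} or GMMG \cite{GMMG}, all of which are Chern-Simons-like theories of gravity \cite{CSL,Merbis}. Setare and Adami \cite{SA} applied the boundary conditions of \cite{DR} to GMMG and found four towers of charges, with central terms depending on the couplings. They took the auxiliary fields to be constant multiples of the dreibein, as is also done in the general treatment of AdS$_3$ central charges in \cite{BMT}. This ansatz discards the massive gravitons, which do affect the charges on a null boundary at finite distance \cite{news}. It therefore leaves open whether the algebra belongs to the theory or only to its locally flat solutions.

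In this paper we answer this question for every Chern-Simons-like theory. Call a flat vacuum \emph{gapped} if none of its graviton masses vanishes. We show that the ansatz of \cite{SA} follows from the field equations, to all orders at null infinity, if and only if the vacuum is gapped (Theorems \ref{t1} and \ref{t3}). The boundary metric is arbitrary and logarithms are allowed. For gapped vacua we obtain the complete algebra in radial gauge, which has six towers and contains the result of \cite{SA} as a reduction (Theorem \ref{t2}). When $c_M=0$, two of the four towers of \cite{SA} vanish identically. In that case we find a family of curved solutions with four independent towers and a different algebra (Theorem \ref{t4}).

Several ingredients have precedents. That massive matter fields leave no imprint on null infinity goes back to \cite{Win,Hel}, and half-integer powers of $r$ appear in the analysis of the Klein-Gordon equation there \cite{Sus}. For Einstein gravity, Theorem \ref{t2} is the result of \cite{GMR}. Our black hole metrics are versions of those found in purely quadratic gravity \cite{OTT,BTTT}, which also solve that theory with a Chern-Simons term added \cite{AKT}. Their AdS counterparts occur in MMG and GMMG at special couplings \cite{ART,SOS}. What we add is the nonlinear criterion, valid in both directions, and the charge algebras on the two sides of it.

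\section{Conserved charges and flat vacua in Chern-Simons-like theories of gravity}\label{s2}

The fields of a Chern-Simons-like theory are Lorentz vector valued one-forms $a^r$. We regard them as one form $a$ with values in the flavour space $V$. The couplings are a nondegenerate flavour metric $\tg_{rs}$ and a totally symmetric tensor $\tf_{rst}$. They define a commutative product on $V$ by $\tg(y\circ z,w)=\tf(y,z,w)$. Local Lorentz invariance requires $\tf_{\omega rs}=\tg_{rs}$, so the basis vector of the flavour $\omega$ is the unit $\one$ of this product. Another flavour is the invertible dreibein $e$. We write $V_0=\{w\in V:\ w^e=0\}$, and note that $\one\in V_0$.

Wedge products are implicit. In signature $(-++)$ the cross product obeys
\begin{equation}\label{triple}
 A\times(B\times C)=C\,(A\cdot B)-B\,(A\cdot C).
\end{equation}
We fix constant null vectors $\bl,\bn$ and a unit vector $\bs$ orthogonal to both, with
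\begin{equation}
 \bl\cdot\bn=-1,\qquad \bs\times\bl=\bl,\qquad \bs\times\bn=-\bn,\qquad \bn\times\bl=\bs .
\end{equation}
With the notation $\langle a,b\rangle=\tg_{rs}\,a^r\cdot b^s$ and $[a,b]^r=\tf^r{}_{st}\,a^s\times b^t$, the Lagrangian and the field equations are
\begin{equation}\label{eom}
 L=\tfrac12\langle a,da\rangle+\tfrac16\langle a,[a,a]\rangle,\qquad da+\tfrac12[a,a]=0 .
\end{equation}
On shell, a diffeomorphism $\xi$ combined with a Lorentz transformation $\chi$ acts as
\begin{equation}\label{gauge}
 \delta_\lambda a=d\lambda+[a,\lambda],\qquad \lambda=i_\xi a-\one\chi .
\end{equation}
We use the same charges and brackets as \cite{SA},
\begin{equation}\label{charge}
 \delta Q[\lambda]=\frac1{8\pi G}\oint\langle\lambda,\delta a\rangle,\qquad
 \{Q[\lambda_1],Q[\lambda_2]\}=\delta_{\lambda_2}Q[\lambda_1].
\end{equation}
The linearized equation $d\delta a+[a,\delta a]=0$ gives the balance law
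\begin{equation}\label{balance}
 d\langle\lambda,\delta a\rangle=\langle\delta_\lambda a,\delta a\rangle .
\end{equation}

A \emph{flat vacuum} is a vector $v\in V$ with $v^e=1$ and $v\circ v=0$. Let $\Omega$ be the torsion-free connection of $e$, with covariant derivative $D$ and curvature $R$. Any field can be written uniquely as
\begin{equation}\label{split}
 a=\one\,\Omega+v\,e+\psi ,
\end{equation}
where $\psi$ takes values in $V_0$. The field equations become
\begin{equation}\label{eompsi}
 \one R+D\psi+e\times(v\circ\psi)+\tfrac12[\psi,\psi]=0 .
\end{equation}
The ansatz of \cite{SA} is $\psi=0$, and it forces $R=0$. Two constants will appear in the charges:
\begin{equation}\label{kt}
 \kappa=\tg(\one,\one),\qquad \tau=\tg(\one,v),\qquad c_L=\frac{3\kappa}{G},\qquad c_M=\frac{3\tau}{G}.
\end{equation}
Note that $\tg(v,v)=\tg(\one,v\circ v)=0$.

Linearizing \eqref{eompsi} shows that the graviton masses are, up to sign, the eigenvalues of $v\circ{}$ on $V/\mathrm{span}(\one,v)$. We call the vacuum \emph{gapped} if
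\begin{equation}\label{gap}
 w\in V_0\ \text{ and }\ v\circ w\in\mathbb R\one\quad\Longrightarrow\quad w=0 .
\end{equation}
Since $v\circ\one=v$ and $v\circ v=0$, this says exactly that no mass vanishes.

Condition \eqref{gap} holds when the kernel of $v\circ{}$ is $\mathbb Rv$ and $\one$ is not in its image, and only then. The kernel is $\mathbb Rv$ if and only if the form $\tf(v,\cdot,\cdot)$ is nondegenerate on $V_0$. In that case the image is $v^\perp$, because $v\circ{}$ is self-adjoint. Therefore
\begin{equation}\label{test}
 v\text{ is gapped}\quad\Longleftrightarrow\quad \det \tf(v,\cdot,\cdot)\big|_{V_0}\neq0\ \text{ and }\ \tau\neq0 .
\end{equation}

\section{Generalized Minimal Massive Gravity}\label{s3}

GMMG has the four flavours $(e,\omega,h,f)$. Its couplings are $\tf_{\omega rs}=\tg_{rs}$ and
\begin{equation}
\begin{gathered}
 \tg_{e\omega}=-\sigma,\qquad \tg_{eh}=1,\qquad \tg_{\omega f}=-\frac1{m^2},\qquad \tg_{\omega\omega}=\frac1\mu,\\
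 \tf_{eee}=\Lambda_0,\qquad \tf_{ehh}=\alpha,\qquad \tf_{eff}=-\frac1{m^2},
\end{gathered}
\end{equation}
with $\sigma=\pm1$. The $h$ component of $\tf(v,v,\cdot)=0$ gives $v=(1,-\alpha H,H,F)$. The remaining components give
\begin{equation}\label{vac}
\begin{gathered}
 F=-\tfrac12\alpha^2H^2,\qquad \Lambda_0=\alpha(1+\alpha\sigma)H^2+\frac{F^2}{m^2},\\
 \Pi(H)\equiv H\left[2(1+\alpha\sigma)+\frac{\alpha^2H}{\mu}-\frac{\alpha^3H^2}{m^2}\right]=0 .
\end{gathered}
\end{equation}
So either $H=0$, or $\alpha\ne0$ and\footnote{Equations \eqref{vac} agree with Eq.~(29) of \cite{SA}. The factor $2$ under the square root is missing in Eq.~(31) there.}
\begin{equation}
 H_\pm=\frac{m^2}{2\mu\alpha}\pm\left[\frac{m^4}{4\mu^2\alpha^2}+\frac{2m^2(1+\alpha\sigma)}{\alpha^3}\right]^{1/2}.
\end{equation}
The constants \eqref{kt} are $\kappa=1/\mu$ and $\tau=-(\sigma+\alpha H/\mu+F/m^2)$. In the basis $(\omega,h,f)$ of $V_0$,
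\begin{equation}\label{matrix}
 \tf(v,\cdot,\cdot)=\begin{pmatrix}\tau&1&\alpha H/m^2\\ 1&\alpha&0\\ \alpha H/m^2&0&-1/m^2\end{pmatrix},
 \qquad \det\tf(v,\cdot,\cdot)=\frac{\Pi'(H)}{2m^2}.
\end{equation}
For $H=0$ we have $\tau=-\sigma\neq0$. For the other roots, \eqref{vac} gives $\tau=1/\alpha-\alpha H/(2\mu)$. By \eqref{test}, a flat vacuum of GMMG is therefore gapped except in two cases.
\begin{itemize}
\item[(i)] $H$ is a multiple root of $\Pi$. This means $H=0$ with $\alpha\sigma=-1$, or $H=m^2/(2\mu\alpha)$ with $\alpha m^2+8\mu^2(1+\alpha\sigma)=0$.
\item[(ii)] $c_M=0$. This means
\begin{equation}\label{crit}
 H=\frac{2\mu}{\alpha^2},\qquad \alpha m^2(2+\alpha\sigma)=2\mu^2 .
\end{equation}
\end{itemize}
In case (ii), $\Pi'(H)=-2(3+2\alpha\sigma)$, so the root is simple unless $\alpha\sigma=-3/2$. When it is simple, the vector
\begin{equation}\label{w}
 w=\frac1{3+2\alpha\sigma}\left(0,\ -\frac{\alpha(1+\alpha\sigma)}{\mu},\ \frac{1+\alpha\sigma}{\mu},\ 1\right)
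\end{equation}
obeys $v\circ w=\one$. Indeed, the matrix \eqref{matrix} maps it to $(1/\mu,0,-1/m^2)$, which is $\tg(\one,\cdot)$ on $V_0$, and both $v\circ w$ and $\one$ are orthogonal to $v$. We shall also need
\begin{equation}\label{beta}
 \beta\equiv\tg(\one,w)=-\frac{\alpha\,(4+3\alpha\sigma)}{2\mu^2\,(3+2\alpha\sigma)} .
\end{equation}

\section{Asymptotically 2+1 dimensional flat spacetimes}\label{s4}

We use coordinates $(x,u,\phi)$ with $x=1/r$. A function is $\cO(x^p)$ if it and all its derivatives along $x\partial_x$, $\partial_u$ and $\partial_\phi$ are bounded by constants times $x^p$, locally in $(u,\phi)$. For a family of solutions we include derivatives along the parameters, so that variations obey the same bounds. The symbol $\cO(x^\infty)$ means $\cO(x^p)$ for all $p$, and \emph{tempered} means $\cO(x^p)$ for some $p$.

Our condition on the metric is a weak form of Penrose's definition of null infinity.
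\begin{itemize}
\item[(A1)] The metric is $x^{-2}\hat g$, with $\hat g_{\mu\nu}=\hat g^0_{\mu\nu}(u,\phi)+\cO(x^\gamma)$ for some $\gamma\in(\frac12,1]$. Here $\hat g^0$ is Lorentzian, and the surface $x=0$ is null.
\end{itemize}
The boundary metric may depend freely on $u$ and $\phi$, and $g_{uu}$ may grow like $r$. The fall-off conditions of \cite{BC,DR,SA}, with remainders expanded in powers of $1/r$, are special cases.

Choose locally an $x$-independent frame of $\hat g^0$ made of two null vectors, labelled $\pm$, and a unit vector, labelled $0$. Take the vectors labelled $-$ and $0$ tangent to $x=0$. Write $\hat g=\hat g^0(B\cdot,\cdot)$ and act on the frame with $B^{-1/2}=1+\cO(x^\gamma)$. The result is a null frame $\hat E_a$ of $\hat g$ with $\hat E_-x=\cO(x^\gamma)$ and $\hat E_0x=\cO(x^\gamma)$. For the physical metric we take the boosted frame
\begin{equation}\label{frame}
 E_+=x^{3/2}\hat E_+,\qquad E_-=x^{1/2}\hat E_-,\qquad E_0=x\,\hat E_0 .
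\end{equation}
Our second condition says that the solution tends to the vacuum $v$, at no prescribed rate.
\begin{itemize}
\item[(A2)] The components of the tensor $\psi$ in the frame $E_a$ are $\cO(1)$, and they tend to zero locally uniformly as $x\to0$.
\end{itemize}

The frame \eqref{frame} is chosen so that every derivative improves the fall-off. Put $\epsilon=\gamma-\frac12>0$. If $\varphi=\cO(x^p)$, then $\hat E_+\varphi=\cO(x^{p-1})$, while $\hat E_-\varphi$ and $\hat E_0\varphi$ are $\cO(x^{p+\gamma-1})$. Hence
\begin{equation}\label{gain}
 E_a\varphi=\cO(x^{p+\epsilon}),\qquad E_a\log x=\cO(x^\epsilon).
\end{equation}

We also need the commutators of the frame. The coordinate components of $\hat E_a$ are functions of $(u,\phi)$ plus $\cO(x^\gamma)$. So the structure functions $\hat c_{ab}{}^c$ of $\hat E_a$ satisfy
\begin{equation}\label{chat}
 \hat c_{+b}{}^c=\cO(x^{\gamma-1}),\qquad \hat c_{-0}{}^c=\cO(1),\qquad \hat c_{-0}{}^+=\cO(x^{2\gamma-1}).
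\end{equation}
The last estimate follows from $[\hat E_-,\hat E_0]x=\cO(x^{2\gamma-1})$, since $\hat E_+x\neq0$ at $x=0$. Writing \eqref{frame} as $E_a=x^{p_a}\hat E_a$, we have
\begin{equation}
 [E_a,E_b]=\sum_c x^{p_a+p_b-p_c}\,\hat c_{ab}{}^cE_c+p_b(E_a\log x)E_b-p_a(E_b\log x)E_a .
\end{equation}
For $a\ne b$ the exponent $p_a+p_b-p_c$ is at least $\frac12$, except for the coefficient $\hat c_{-0}{}^+$, where it is zero. By \eqref{gain} and \eqref{chat}, all structure functions of $E_a$ are thus $\cO(x^\epsilon)$. The components of $\Omega$ are constant linear combinations of them, so they are $\cO(x^\epsilon)$ too. It follows that, in the frame $E_a$,
\begin{equation}\label{Dgain}
 \psi=\cO(x^p)\quad\Longrightarrow\quad D\psi=\cO(x^{p+\epsilon}).
\end{equation}

Now let $v$ be gapped, and let $\pi$ be the projection $V\to V/\mathbb R\one$. It removes the curvature from \eqref{eompsi} and leaves
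\begin{equation}\label{proj}
 e\times\pi(v\circ\psi)+\tfrac12\pi[\psi,\psi]=-\pi D\psi .
\end{equation}
By \eqref{gap}, the map $w\mapsto\pi(v\circ w)$ from $V_0$ to $V/\mathbb R\one$ is injective. The two spaces have equal dimension, so it is bijective. The map $k\mapsto e\times k$ from vector valued one-forms to vector valued two-forms is bijective as well. In frame components, \eqref{proj} therefore reads
\begin{equation}
 \big(\mathsf M+\mathsf B(\psi)\big)\psi=-\pi D\psi ,
\end{equation}
where $\mathsf M$ is a constant invertible matrix and $\mathsf B$ is linear in $\psi$. By (A2), the matrix $\mathsf M+\mathsf B(\psi)$ is invertible near $x=0$, and its inverse is $\cO(1)$. So $\psi=\cO(x^p)$ implies $\psi=\cO(x^{p+\epsilon})$, by \eqref{Dgain}. Induction from $p=0$ gives $\psi=\cO(x^\infty)$, and then \eqref{eompsi} gives the same for $R$. We have proved the following.

\begin{theorem}\label{t1}
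Let $v$ be a gapped flat vacuum of a Chern-Simons-like theory. Every solution satisfying {\rm(A1)} and {\rm(A2)} has $\psi=\cO(x^\infty)$ and $R=\cO(x^\infty)$.
\end{theorem}

In TMG, NMG and MMG, and in GMMG with $\alpha=0$, condition (A2) is automatic. In these theories $\psi$ is linear in the curvature and its covariant derivatives, and these decay by the estimates above. In GMMG with $\alpha\neq0$ the field $f$ obeys a quadratic algebraic equation, and (A2) selects the solution close to $Fe$.

The conclusion cannot be strengthened to $\psi=0$. Suppose $v\circ z=Mz$ with $M$ real and nonzero, and let $y^a$ be Cartesian coordinates. The pp-wave $a=v\,dy+z\,e^{-M\bs\cdot y}\,\bl\,(\bl\cdot dy)$ solves \eqref{eom}. It satisfies (A1) and (A2), with $\psi\neq0$, on the half of null infinity where $M\bs\cdot y\to+\infty$.

\section{Conserved charges of asymptotically flat spacetimes}\label{s5}

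In this section $v$ is gapped, (A1) and (A2) hold, and $e^a{}_\mu$, $\xi$ and $\chi$ are tempered. The Lorentz matrix $e^a{}_\mu E_b^\mu$ is then tempered, and so is $\Omega^a{}_\mu$. Theorem \ref{t1} therefore holds for the coordinate components of $\psi$ and $R$. Inserting \eqref{split} into \eqref{charge}, we find
\begin{equation}\label{univ}
 \delta Q=\frac1{8\pi G}\oint\Big[\kappa\,\lambda_1\cdot\delta\Omega+\tau\big(\lambda_1\cdot\delta e+\lambda_v\cdot\delta\Omega\big)\Big]+\cO(r^{-\infty}),
\end{equation}
where $\lambda_1=i_\xi\Omega-\chi$ and $\lambda_v=i_\xi e$. This is the charge of $\mathfrak{iso}(2,1)$ Chern-Simons theory with its two-parameter invariant form. No gauge has been chosen. For any boundary conditions within our class, the massive gravitons drop out of both the asymptotic field equations and the charges, and the theory enters only through $c_L$ and $c_M$.

To find the algebra we impose the radial gauge
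\begin{equation}\label{radial}
 e_r=\bl,\qquad \Omega_r=0 .
\end{equation}
This gauge can always be reached if $\hat g$ is smooth up to $x=0$. To see this, take a smooth congruence of null geodesics transverse to $x=0$, labelled by their end points. Normalize their $\hat g$-affine parameter $s$ so that $x=s+\cO(s^2)$. The physical affine parameter $r=-\int ds/x^2$ equals $1/s$ plus a multiple of $\log s$ and a smooth function, so (A1) holds in the new coordinates for every $\gamma\in(\frac12,1)$. In the original frame $E_a$, both $\partial_r$ and $\Omega$ have components $\cO(x^{1/2})$, and hence $\Omega_r=\cO(1/r)$. By Gronwall's inequality, a parallel frame with $e_r=\bl$ is tempered.

Let $i$ stand for $u$ or $\phi$. In the gauge \eqref{radial}, Theorem \ref{t1} and $De=0$ give $\partial_r\Omega_i=\cO(r^{-\infty})$ and $\partial_re_i=\Omega_i\times\bl$. Thus
\begin{equation}\label{sol}
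 \Omega=\bar\Omega+\cO(r^{-\infty}),\qquad e=\bl\,dr+\bar e+r\,\bar\Omega\times\bl+\cO(r^{-\infty}),
\end{equation}
where $\bar\Omega$ and $\bar e$ are one-forms on null infinity. The $u\phi$ components of the same equations say that $A=\one\bar\Omega+v\bar e$ is flat,
\begin{equation}\label{flat}
 dA+\tfrac12[A,A]=0 .
\end{equation}
The metric has $\hat g^0=-2\,dx\,(\bl\cdot\bar e)+(\bl\cdot\bar\Omega)^2$, so (A1) requires $(\bl\cdot\bar e)\wedge(\bl\cdot\bar\Omega)\neq0$. Conversely, every flat $A$ with this property gives an exact solution, obtained by dropping the remainders in \eqref{sol} and setting $\psi=0$.

The transformations \eqref{gauge} act as $\delta\Omega=D\lambda_1+i_\xi R$ and $\delta e=D\lambda_v+e\times\lambda_1$. They preserve \eqref{radial} when
\begin{equation}
 \partial_r\lambda_1=-(i_\xi R)_r,\qquad \partial_r\lambda_v=\lambda_1\times\bl .
\end{equation}
The right-hand side of the first equation is linear in $\lambda_v$, with coefficients $\cO(r^{-\infty})$. Integrating from infinity and iterating, we obtain one solution for each pair of vectors $\zeta(u,\phi)$ and $\rho(u,\phi)$:
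\begin{equation}\label{par}
 \lambda_1=\zeta+\cO(r^{-\infty}),\qquad \lambda_v=\rho+r\,\zeta\times\bl+\cO(r^{-\infty}).
\end{equation}
These are all the solutions, because the system has order six along each ray. They preserve \eqref{sol} and $\psi=\cO(r^{-\infty})$. With $\bar\lambda=\one\zeta+v\rho$, they act on the boundary data as $\delta A=d\bar\lambda+[A,\bar\lambda]$.

We substitute \eqref{sol} and \eqref{par} into \eqref{univ}. The terms linear in $r$ cancel, since $\zeta\cdot(\delta\bar\Omega\times\bl)+(\zeta\times\bl)\cdot\delta\bar\Omega=0$. For field independent $\bar\lambda$ the charge is finite and integrable,
\begin{equation}\label{Q}
 Q[\bar\lambda]=\frac1{8\pi G}\int_0^{2\pi}\langle\bar\lambda,A_\phi\rangle\,d\phi .
\end{equation}
Denoting $\partial_\phi$ by a prime, we find from \eqref{charge} that
\begin{equation}\label{KM}
 \{Q[\bar\lambda_1],Q[\bar\lambda_2]\}=-Q\big[[\bar\lambda_1,\bar\lambda_2]\big]+\frac1{8\pi G}\int_0^{2\pi}\langle\bar\lambda_1,\bar\lambda_2'\rangle\,d\phi .
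\end{equation}

To get conserved charges we fix $A_u$ as in \cite{GMR}, for instance $A_u=v\bn$. Then $\partial_uA_\phi=-[A_u,A_\phi]$ and $\partial_u\bar\lambda=-[A_u,\bar\lambda]$, so $\langle\bar\lambda,A_\phi\rangle$ does not depend on $u$. The six components of $A_\phi$ at $u=0$ are arbitrary, apart from the open condition $\bl\cdot\bar\Omega_\phi\neq0$. Let $t_a$ be a constant basis with $t_a\times t_b=\varepsilon_{ab}{}^ct_c$, and define the Fourier modes $\mathcal J_{a,p}=Q[\one\,t_ae^{ip\phi}]$ and $\mathcal P_{a,p}=Q[v\,t_ae^{ip\phi}]$ at $u=0$. Equation \eqref{KM} becomes
\begin{equation}\label{modes}
\begin{split}
 \{\mathcal J_{a,p},\mathcal J_{b,q}\}&=-\varepsilon_{ab}{}^c\mathcal J_{c,p+q}+\frac{c_L}{12}\,iq\,\eta_{ab}\,\delta_{p+q,0},\\
 \{\mathcal J_{a,p},\mathcal P_{b,q}\}&=-\varepsilon_{ab}{}^c\mathcal P_{c,p+q}+\frac{c_M}{12}\,iq\,\eta_{ab}\,\delta_{p+q,0},\\
 \{\mathcal P_{a,p},\mathcal P_{b,q}\}&=0 .
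\end{split}
\end{equation}
Since $\tau\ne0$, the metric $\tg$ is nondegenerate on $\mathrm{span}(\one,v)$, and the charges determine $A_\phi$. We arrive at the following result.

\begin{theorem}\label{t2}
At a gapped flat vacuum, the tempered solutions satisfying {\rm(A1)} and {\rm(A2)} in the gauge \eqref{radial} have the form \eqref{sol}, \eqref{flat}, whether or not they are locally flat. For $A_u=v\bn$, their asymptotic symmetry algebra is the current algebra \eqref{modes}. Its charges are finite, integrable and conserved, and they determine the solution to all orders in $1/r$. In GMMG,
\begin{equation}
 c_L=\frac3{\mu G},\qquad c_M=-\frac3G\left(\sigma+\frac{\alpha H}\mu+\frac F{m^2}\right).
\end{equation}
\end{theorem}

Let us recover the algebra of \cite{SA}. As $v\circ v=0$, we can treat $p+qv$ as a dual number, in the manner of \cite{KRR}. Put $\mathrm t(p+qv)=\kappa p+\tau q$. The metrics of \cite{DR,SA} correspond to $A_u=vA_\phi$ and
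\begin{equation}
 A_\phi=e^{\Phi}\bn-\tfrac12e^{-\Phi}\,\cT\,\bl,\qquad \Phi=\mathcal A+v\mathcal B,\qquad \cT=\mathcal M+2v\mathcal L .
\end{equation}
Here $\mathcal A,\mathcal B,\mathcal M,\mathcal L$ are the four functions of $\phi$ used there, and the dependence on $u$ follows from the substitution $\phi\to\phi+uv$. This form is preserved by $\bar\lambda=\cY A_\phi+\cX\bs-e^{-\Phi}\cX'\bl$, where $\cY$ and $\cX$ are dual-valued functions of $\phi+uv$. One finds
\begin{equation}
 \delta\Phi=\cY\Phi'+\cY'+\cX,\qquad \delta\cT=\cY\cT'+2\cY'\cT-2\Phi'\cX'+2\cX'' ,
\end{equation}
and $\langle\bar\lambda,\delta A_\phi\rangle=\mathrm t(\frac12\cY\delta\cT+\cX'\delta\Phi)$. Hence $8\pi G\,Q[\cY,\cX]=\oint\mathrm t(\frac12\cY\cT-\cX\Phi')\,d\phi$, and
\begin{equation}
\begin{split}
 \{Q_1,Q_2\}={}&Q\big[\cY_1\cY_2'-\cY_2\cY_1',\ \cY_1\cX_2'-\cY_2\cX_1'\big]\\
 &+\frac1{8\pi G}\int_0^{2\pi}\mathrm t\big(\cY_1\cX_2''-\cY_2\cX_1''+\cX_1'\cX_2\big)\,d\phi .
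\end{split}
\end{equation}
Set $L_p=Q[e^{ip\phi},-ipe^{ip\phi}]$ and $J_p=Q[0,e^{ip\phi}]$. Define $M_p$ and $P_p$ by multiplying these parameters by $v$. With $[\ ,\ ]=i\{\ ,\ \}$, the nonzero commutators are
\begin{equation}\label{bms}
\begin{gathered}
 {[L_p,L_q]}=(p-q)L_{p+q}+\frac{c_L}{12}p^3\delta_{p+q,0},\\
 [L_p,M_q]=(p-q)M_{p+q}+\frac{c_M}{12}p^3\delta_{p+q,0},\\
 [L_p,J_q]=-qJ_{p+q},\qquad [L_p,P_q]=[M_p,J_q]=-qP_{p+q},\\
 [J_p,J_q]=\frac{c_L}{12}\,q\,\delta_{p+q,0},\qquad [J_p,P_q]=\frac{c_M}{12}\,q\,\delta_{p+q,0}.
\end{gathered}
\end{equation}
This is the enhanced $BMS_3$ algebra of \cite{SA}, now established without the ansatz. The level of $[J_p,J_q]$ has other values in \cite{DR} and \cite{SA}. For $c_M\neq0$ the difference is immaterial, because adding a multiple of $P_p$ to $J_p$ shifts this level and changes no other commutator.

\section{Flat vacua without a mass gap}\label{s6}

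If $v$ is not gapped, there is a nonzero $w\in V_0$ with $v\circ w=c\,\one$, and we can take $c=0$ or $c=1$. By \eqref{eompsi}, $\psi=w\,k$ gives a solution whenever
\begin{equation}\label{hair}
 De=0,\qquad R+c\,e\times k=0,\qquad Dk=0,\qquad k\times k=0 .
\end{equation}

For $c=0$ we take Minkowski space, $\hat g=-x^2du^2+2\,du\,dx+d\phi^2$. Let $k$ be $dx$ times the covariantly constant vector $\partial_u$. Then \eqref{hair} holds. In the frame \eqref{frame}, the largest components of $\partial_u$ and $dx$ are of order $x^{-1/2}$ and $x^{3/2}$. So (A1) and (A2) hold, but $\psi$ decays only like $1/r$.

For $c=1$ we have
\begin{equation}\label{tauzero}
 \tau=\tg(v\circ w,v)=0,\qquad \tg(v,w)=\tg(\one,v\circ w)=\kappa .
\end{equation}
Take a function $\theta(\phi)>0$, a spacelike unit vector $N(\phi)$, and arbitrary vectors $\Omega_0(\phi)$ and $e_0(\phi)$. For any vector $W(r,u,\phi)$ orthogonal to $N$, set
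\begin{equation}\label{family}
\begin{gathered}
 k=\theta N\,d\phi,\qquad \Omega=(\Omega_0+\theta N\times W)\,d\phi,\\
 e=dW+\big(e_0+\Omega_0\times W+\tfrac12\theta W^2N\big)\,d\phi .
\end{gathered}
\end{equation}
Clearly $Dk=0$ and $k\times k=0$. Also $R=\theta(N\times dW)\wedge d\phi=-e\times k$. Finally, \eqref{triple} gives
\begin{equation}
 De=\theta\big[(W\cdot dW)N-(N\times W)\times dW\big]\wedge d\phi=\theta\,W\,(N\cdot dW)\wedge d\phi ,
\end{equation}
which vanishes because $N\cdot dW=-N'\cdot W\,d\phi$. So \eqref{family} solves \eqref{hair}. We choose
\begin{equation}\label{W}
 N=\bs+\nu\bl,\qquad K=\bn+\nu\bs+\tfrac12\nu^2\bl,\qquad W=r\bl+\frac u\theta K ,
\end{equation}
with $\nu(\phi)$ arbitrary. The triple $(\bl,K,N)$ has the same dot and cross products as $(\bl,\bn,\bs)$.

The dreibein now has exactly the form \eqref{sol}, with $\bar\Omega=(\Omega_0-uK)\,d\phi$ and $\bl\cdot\bar e_u=-1/\theta$. Hence (A1) holds, with $\hat g$ smooth, wherever $u+\bl\cdot\Omega_0\neq0$. Moreover $N\cdot e=\varrho\,d\phi$, with $\varrho=-r(u+\bl\cdot\Omega_0)+\cO(1)$. As a tensor, $k=\theta\varrho\,d\phi\otimes d\phi$. The generators of null infinity point along $\partial_u$, so $d\phi(E_a)=\cO(x)$ for all $a$. Thus $k=\cO(x)$ and (A2) holds. But the trace of $k$ is $\theta/\varrho$, so $\psi$ and the curvature decay only like $1/r$. Together with Theorem \ref{t1}, this proves the following.

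\begin{theorem}\label{t3}
A flat vacuum of a Chern-Simons-like theory is gapped if and only if every solution satisfying {\rm(A1)} and {\rm(A2)} has $\psi=\cO(x^\infty)$. In GMMG this property fails exactly in cases {\rm(i)} and {\rm(ii)} of Section \ref{s3}.
\end{theorem}

We continue with $c=1$ and assume $\kappa\neq0$. In GMMG these are the simple vacua \eqref{crit}, with $w$ given by \eqref{w}. Since $\tau=0$, the charges $M_p$ and $P_p$ vanish on all locally flat solutions with $\psi=0$. We now compute the charges of the family \eqref{family}, \eqref{W}.

On this family $\delta a_r=0$ and $\delta a_u=v\,\delta(K/\theta)$. By \eqref{tauzero}, $\tg(v,\delta a_\phi)=\kappa\,\delta(\theta N)$. For two variations, therefore,
\begin{equation}
 \langle\delta_1a,\delta_2a\rangle=\kappa\big[\delta_1(K/\theta)\cdot\delta_2(\theta N)-(1\leftrightarrow2)\big]\,du\wedge d\phi .
\end{equation}
The bracket is the field space exterior derivative of $(K/\theta)\cdot\delta(\theta N)=-\delta\nu$, so it vanishes. By \eqref{balance}, the charge of any symmetry of the family is independent of $r$ and $u$. We may evaluate it at $r=u=0$, where
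\begin{equation}
 a_\phi=a_0\equiv\one\,\Omega_0+v\,e_0+w\,\theta N .
\end{equation}

Three kinds of transformation map the family to itself.
\begin{itemize}
\item Reparametrizations $Y(\phi)\partial_\phi$.
\item Lorentz transformations $\zeta=X(\phi)\bs+Z(\phi)\bl$, which preserve the direction of $\bl$.
\item Shifts $u\to u-T(\phi)$. They replace $W$ by $W+\rho$ with $\rho=-TK/\theta$, which amounts to replacing $\Omega_0$ by $\Omega_0+\theta N\times\rho$ and $e_0$ by $e_0+\rho'+\Omega_0\times\rho$.
\end{itemize}
The first two must be accompanied by $\phi$-dependent rescalings of $r$ and $u$ which restore \eqref{W}. These rescalings vanish at $r=u=0$. The parameter there is $\lambda_0=Ya_0+\one\zeta+v\rho$, and $\delta a_0=\lambda_0'+[a_0,\lambda_0]$.

Define $\mathcal U=\frac12\langle a_0,a_0\rangle$ and $\Sigma=\kappa\Omega_0+\beta\theta N$, where $\beta=\tg(\one,w)$. Then
\begin{equation}
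 \langle\lambda_0,\delta a_0\rangle=Y\delta\mathcal U+\zeta\cdot\delta\Sigma+\kappa T\,\delta\nu .
\end{equation}
The charges are thus integrable:
\begin{equation}\label{Qbh}
\begin{split}
 Q&=L[Y]+J[X]+B[Z]+C[T]\\
 &=\frac1{8\pi G}\int_0^{2\pi}\big(Y\mathcal U+X\,\bs\cdot\Sigma+Z\,\bl\cdot\Sigma+\kappa T\nu\big)\,d\phi .
\end{split}
\end{equation}
The four densities are independent, because $\nu$ and $\Omega_0$ are arbitrary and $e_0$ enters $\mathcal U$ through the term $\kappa\theta N\cdot e_0$. From $\delta a_0$ we read off
\begin{equation}
\begin{gathered}
 \delta\nu=Y\nu'+Z-\nu X,\qquad \delta\Sigma=(Y\Sigma)'+\kappa\zeta'+\Sigma\times\zeta+\kappa TK,\\
 \delta\mathcal U=Y\mathcal U'+2Y'\mathcal U+\Sigma\cdot\zeta'-\kappa T\nu' .
\end{gathered}
\end{equation}
Inserting these into \eqref{charge}, we obtain the nonzero brackets
\begin{equation}\label{new}
\begin{gathered}
 \{L[Y_1],L[Y_2]\}=L[Y_1Y_2'-Y_2Y_1'],\qquad \{L[Y],J[X]\}=J[YX'],\\
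 \{L[Y],B[Z]\}=B[YZ'],\qquad \{L[Y],C[T]\}=C[(YT)'],\\
 \{J[X],B[Z]\}=-B[XZ],\qquad \{J[X],C[T]\}=C[XT],\\
 \{J[X_1],J[X_2]\}=\frac\kappa{8\pi G}\int_0^{2\pi}X_1X_2'\,d\phi,\\
 \{B[Z],C[T]\}=-\frac\kappa{8\pi G}\int_0^{2\pi}ZT\,d\phi .
\end{gathered}
\end{equation}

\begin{theorem}\label{t4}
Suppose that $v\circ w=\one$ for some $w\in V_0$, and that $\kappa\neq0$. Then $c_M=0$, and the curved solutions \eqref{family}, \eqref{W} carry four independent towers of finite, integrable and conserved charges \eqref{Qbh}. These obey \eqref{new}, in which a Witt algebra and a $U(1)$ current algebra act on a Heisenberg algebra. In GMMG this applies at every vacuum \eqref{crit} with $\alpha\sigma\neq-3/2$.
\end{theorem}

Heisenberg pairs are familiar from null boundaries \cite{GGZ,news}. Here one appears although the supertranslation charges of the flat solutions are all zero.

\section{Thermodynamics}\label{s7}

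In the family of Theorem \ref{t4}, take $\nu=0$, $\Omega_0=j(\phi)\bs$ and $e_0=r_+(\phi)\bs$ with $r_+>0$. With $U=u/\theta$, the metric is
\begin{equation}\label{bh}
 ds^2=-2\,(dr+jr\,d\phi)(dU-jU\,d\phi)+(r_+-\theta Ur)^2d\phi^2 .
\end{equation}
Future null infinity lies at $r\to\infty$ with $U<0$. The curvature singularity $\theta Ur=r_+$ with $r>0$ lies behind the horizon $U=0$. The boost $\xi=r\partial_r-U\partial_U$ is a Killing vector with unit surface gravity. Its parameter is $\lambda=\one\bs+v\,\bs\times W$, so it is the symmetry with $X=1$. The entropy is $2\pi$ times its charge,
\begin{equation}\label{S}
 \mathcal S=2\pi J[1]=\frac1{4G}\int_0^{2\pi}(\kappa j+\beta\theta)\,d\phi .
\end{equation}
The entropy formula in Eq.~(5) of \cite{SA} gives the same value on the circle $r=U=0$. A relation of this form is known for near horizon currents \cite{soft}. The current in \eqref{S} is defined at null infinity.

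Now let $j=0$, with $\theta$ and $r_+$ constant. The substitution $r=e^{\theta t}\sqrt{\varrho-r_+}$, $u=-e^{-\theta t}\sqrt{\varrho-r_+}$ turns \eqref{bh} into the static black hole of \cite{OTT},
\begin{equation}
 ds^2=-2\theta(\varrho-r_+)\,dt^2+\frac{d\varrho^2}{2\theta(\varrho-r_+)}+\varrho^2d\phi^2 .
\end{equation}
Since $\partial_t=\theta\xi$, the energy satisfies $\delta\mathfrak E=\theta\,\delta J[1]$, which is the first law $\delta\mathfrak E=T_H\delta\mathcal S$. Integrating from $\theta=0$,
\begin{equation}
 T_H=\frac\theta{2\pi},\qquad \mathfrak E=\frac{\beta\theta^2}{8G},\qquad \mathcal S=\frac{\pi\beta\theta}{2G}.
\end{equation}
For $\beta=1$ and $\theta=b/2$ these are the values found in purely quadratic gravity \cite{BTTT}. In GMMG, $\beta$ is given by \eqref{beta}. For example, if $\sigma=-1$ and $\frac43<\alpha<\frac32$, then $m^2$, $\mathfrak E$ and $\mathcal S$ are all positive.

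\section{Conclusion}

We have studied null infinity in Chern-Simons-like theories of gravity without an ansatz for the auxiliary fields. In Sections \ref{s2} and \ref{s3} we expressed the presence of a mass gap as the algebraic test \eqref{test} and applied it to all flat vacua of GMMG. In Section \ref{s4} we showed that a gap makes every solution obeying (A1) and (A2) flat to all orders. In Section \ref{s5} this led to the universal charge \eqref{univ} and the six-tower algebra \eqref{modes}, which reduces to the enhanced $BMS_3$ algebra \eqref{bms}. In Section \ref{s6} we showed that power-law hair always exists without a gap, and we found the algebra \eqref{new} at $c_M=0$. In Section \ref{s7} we computed the entropy of the associated black holes.

Two limits of these results should be noted. Conditions (A1) and (A2) bound derivatives along null infinity, so fields which oscillate ever faster in $u$ as $r\to\infty$ are not covered. Also, for vacua without a gap we have constructed families of solutions but have not classified all of them, and a larger phase space may exist there.

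\end{document}
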